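\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\DL}{\mathcal D^{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\title{Higher-Order Expansion in Distance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral gap $\partial_2$ of the normalized distance Laplacian of a connected graph is known to be at least $2/3$. We bound the rest of the spectrum. For all sufficiently large $k$, the $k$th smallest eigenvalue satisfies $\partial_k\ge 1-1/\sqrt{8(k-1)}$, for every connected graph and more generally for every finite metric space. The constant $8$ is best possible. We also give an explicit bound of the same order for every $k$, and prove the sharp bound $\partial_2\ge 3/4$ for vertex-transitive graphs of odd order.
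\end{abstract}

\section{Introduction}

The \emph{distance matrix} $\cD$ of a finite metric space $(X,d)$ has entries $\cD_{uv}=d(u,v)$. The main example is a connected graph with its shortest-path metric. Here the spectrum of $\cD$ has been studied since the work of Graham and Pollak \cite{GP}; see the survey \cite{AH}.

Let $t(u)=\sum_v d(u,v)$ be the \emph{transmission} of $u$, and let $T=\operatorname{diag}(t)$. The \emph{normalized distance Laplacian}, introduced by Reinhart \cite{reinhart}, is
\[\DL=T^{-1/2}(T-\cD)T^{-1/2}.\]
We write $0=\partial_1<\partial_2\le\dots\le\partial_n$ for its eigenvalues, where $n=|X|\ge2$.

The ordinary normalized Laplacian of a connected graph can have many eigenvalues near $0$. For $\DL$, the triangle inequality prevents this. Byrne, Johnston, Schildkraut and Tait \cite{BJST} proved that $\partial_2\ge(9-4\sqrt2)/7\approx0.478$ for every finite metric space, and conjectured the bound $2/3$ for graphs. Kumar and Patra \cite{KP} proved this conjecture, also for metric spaces. For graphs they obtained $\partial_2\ge\frac23+\frac4{3\max_ut(u)}$, with equality exactly for $K_{m,m}$.

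The study of $\partial_k$ for $k>2$ was proposed in \cite{BJST}. As far as we know, the best bound in the literature that depends only on $k$ is $\partial_k\ge\partial_2>2/3$. Our main theorem shows that the optimal bound tends to $1$, and determines the rate together with its constant.

\begin{theorem}\label{main theorem}
There is an absolute constant $k_0$ such that, for every $k\ge k_0$, every finite metric space with at least $k$ points satisfies
\[\partial_k\ge1-\frac1{\sqrt{8(k-1)}}.\]
The constant $8$ is optimal: as $k\to\infty$, there are connected graphs with $\partial_k\le1-\frac{1-o(1)}{\sqrt{8(k-1)}}$.
\end{theorem}

Theorem \ref{main theorem} is a metric counterpart of Nikiforov's bound $n/(2\sqrt{k-1})$ for the $k$th largest adjacency eigenvalue of a graph \cite{nikiforov}, which was recently sharpened in \cite{STW}. In that problem the entries of the matrix lie in $[0,1]$. Here they are restricted only by the triangle inequality.

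The proof uses compactness and gives no value for $k_0$. Our second theorem is explicit and holds for every $k$, at the cost of a factor less than $1.66$ in $1-\partial_k$. For $r\ge1$ put
\[\kappa_r=\frac{1+2\sqrt2}4+\sqrt{\Big(\frac{1+2\sqrt2}4\Big)^2+\frac{3+2\sqrt2}2\,r}.\]

\begin{theorem}\label{explicit theorem}
For every $k\ge2$, every finite metric space with at least $k$ points satisfies
\[\partial_k\ge1-\frac1{\kappa_{k-1}}>1-\frac{2-\sqrt2}{\sqrt{k-1}}.\]
In particular, $\partial_3>0.718$ and $\partial_4>0.753$.
\end{theorem}

We expect that the restriction on $k$ in Theorem \ref{main theorem} is unnecessary, but we have not been able to remove it.

\begin{conjecture}\label{all k}
The inequality of Theorem \ref{main theorem} holds for every $k\ge2$. In particular, $\partial_3\ge3/4$.
\end{conjecture}

The case $k=2$ follows from \cite{KP}. The case $k=3$ would be sharp, since $K_{m,m,m}$ has $\partial_2=\partial_3=1-\frac{m-2}{4m-2}$. Our last theorem proves this case for vertex-transitive graphs of odd order, where the bound already holds for $\partial_2$. It improves the bound $\partial_2>0.718$ obtained in \cite{BJST} for Cayley graphs on abelian groups of odd order. For $N\ge2$, let $\lambda_N\in(0,1)$ be the unique solution of
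\begin{equation}\label{lambda N}
\frac1N\sum_{j\in\ZZ_N}\Big(\cos\frac{2\pi j}N-\lambda\Big)_+=\lambda,
\end{equation}
where $y_+=\max(y,0)$. For example, $\lambda_2=1/3$, $\lambda_3=1/4$ and $\lambda_4=1/5$.

\begin{theorem}\label{transitive theorem}
\begin{enumerate}
\item[(i)] Every connected vertex-transitive graph of odd order $n\ge3$ has $\partial_2\ge3/4$. This constant is optimal.
\item[(ii)] In a connected Cayley graph on a finite abelian group, the eigenvalue of $\DL$ belonging to a character of order $N\ge2$ is at least $1-\lambda_N$. This constant is optimal for every $N$, even among the groups $\ZZ_N^m$.
\end{enumerate}
\end{theorem}

Section \ref{preliminaries section} collects notation and reduces eigenvalue bounds to inequalities that are linear in $d$. Theorems \ref{explicit theorem} and \ref{main theorem} are proved in Section \ref{higher section}, and Theorem \ref{transitive theorem} in Section \ref{transitive section}.

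\section{Notation and preliminaries}\label{preliminaries section}

A \emph{kernel} on a probability space $(Y,\nu)$ is a bounded measurable function $K\colon Y^2\to\RR$. We write $K_{uv}=K(u,v)$ and $K_u=K(u,\cdot)$. The symbol $\EE$ averages over all variables independently, and $\EE_v$ averages over $v$ alone. The row means of $K$ are $\overline K(u)=\EE_vK_{uv}$. Products and powers of kernels are pointwise. A \emph{pseudometric} is a metric in which distinct points may have distance zero.

\begin{definition}
A \emph{design of dimension $r$} is a finite probability space $(Y,\nu)$ together with unit vectors $z_u\in\RR^r$, for $u\in Y$, such that $\EE z_u=0$ and $\EE z_uz_u^\intercal=I/r$.
\end{definition}

This is a weighted spherical $2$-design. Its Gram kernel $c_{uv}=\langle z_u,z_v\rangle$ satisfies
\begin{equation}\label{design identities}
\EE_wc_{uw}=0,\qquad\EE_wc_{uw}c_{vw}=c_{uv}/r.
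\end{equation}
The next lemma removes the transmissions from the problem. The choice of basis in its proof is due to Lewis \cite{lewis}, and the final inequality is used for $k=2$ in \cite{KP}.

\begin{lemma}\label{reduction}
Let $(X,d)$ be a finite metric space, let $2\le k\le|X|$, and suppose $\partial_k\le1$. Then some subset of $X$ carries a design of dimension $k-1$ with $\EE d>0$ and $\EE[dc]\ge(1-\partial_k)\,\EE d$.
\end{lemma}
\begin{proof}
Put $r=k-1$. There is a $k$-dimensional space of vectors $y\in\RR^X$ on which $y^\intercal\cD y\ge(1-\partial_k)y^\intercal Ty$. Choose linearly independent $y_1,\dots,y_r$ in this space, all orthogonal to $\mathbf 1$, and set $y(u)=(y_1(u),\dots,y_r(u))^\intercal$.

The vectors $y(u)$ span $\RR^r$, so $\sum_u|Ay(u)|$ attains a minimum over matrices $A$ of determinant $1$. After changing the basis and rescaling, we may assume that the minimum is attained at $A=I$ and equals $1$. Let $Y=\{u:y(u)\ne0\}$, $\nu(u)=|y(u)|$ and $z_u=y(u)/|y(u)|$. Differentiating along $A=e^{\tau B}$ gives $\EE\langle Bz_u,z_u\rangle=0$ for every $B$ of trace zero. Hence $\EE z_uz_u^\intercal=I/r$. Also $\EE z_u=\sum_uy(u)=0$, which forces $|Y|\ge2$ and so $\EE d>0$. Finally,
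\[\EE[dc]=\sum_iy_i^\intercal\cD y_i\ge(1-\partial_k)\sum_{u,v\in X}d(u,v)\frac{|y(u)|^2+|y(v)|^2}2\ge(1-\partial_k)\,\EE d.\qedhere\]
\end{proof}

The \emph{cut norm} of a kernel $K$ is $\sup_{U,V}|\EE[K1_{U\times V}]|$. It is at most the norm of $K$ as an operator on $L^2(\nu)$. We use two standard facts about it; see \cite[Chapters 8 and 10]{lovasz}.
\begin{itemize}
\item If kernels on $[0,1]$ are bounded in $L^2$ and tend to $0$ in cut norm, then they tend to $0$ weakly in $L^2$. (Indicators of product sets span a dense subspace.)
\item The \emph{counting lemma}: place a $[0,1]$-valued function on each vertex of a finite simple graph and a $[0,1]$-valued kernel on each edge, and average their product. Replacing one of the kernels by another changes this average by at most the cut norm of their difference.
\end{itemize}
We also need the compactness theorem for probability-graphons of Abraham, Delmas and Weibel \cite{ADW}, which builds on \cite{LS}.

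\begin{theorem}[\cite{ADW}]\label{compactness}
Let $d_1,d_2,\dots\colon[0,1]^2\to[0,M]$ be symmetric kernels. After passing to a subsequence and relabeling each $d_j$ by a measure-preserving map of $[0,1]$, the following holds. There is a measurable family of probability measures $P_{uv}=P_{vu}$ on $[0,M]$ such that, for every continuous $f$, the kernels $f(d_j)$ converge in cut norm to $(u,v)\mapsto\int f\,dP_{uv}$.
\end{theorem}

\section{Higher eigenvalues}\label{higher section}

\subsection{An explicit bound: proof of Theorem \ref{explicit theorem}}

We average the triangle inequality against the weight that was used in \cite{BJST} for characters of abelian groups. The computation needs only (\ref{design identities}), so Lemma \ref{reduction} makes it available for every metric space and in every dimension.

\begin{proof}[Proof of Theorem \ref{explicit theorem}]
We may assume $\partial_k\le1$. Take the design of dimension $r=k-1$ from Lemma \ref{reduction}, and for real $A,B$ let
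\[g(u,v;w)=\Big(A+Bc_{uv}-B\frac{c_{uw}+c_{vw}}{\sqrt2}\Big)^2.\]
By (\ref{design identities}),
\[\EE_wg=(A+Bc_{uv})^2+\frac{B^2}r(1+c_{uv}),\qquad
\EE_vg=\Big(A-\frac{Bc_{uw}}{\sqrt2}\Big)^2+\frac{B^2}r\Big(\frac32-\sqrt2\,c_{uw}\Big).\]
Since $g$ is symmetric in $u$ and $v$, it follows that
\begin{align*}
0&\le\EE\big[g(u,v;w)(d_{uw}+d_{vw}-d_{uv})\big]\\
&=\Big(A^2+\frac{2B^2}r\Big)\EE d-\Big(2(1+\sqrt2)AB+(1+2\sqrt2)\frac{B^2}r\Big)\EE[dc].
\end{align*}
The maximum of the second quadratic form subject to $A^2+2B^2/r=1$ is $\kappa_r$. Thus $1-\partial_k\le1/\kappa_r$. The second inequality in the theorem follows from $\kappa_r>(1+\sqrt2)\sqrt{r/2}$.
\end{proof}

\subsection{The optimal constant: proof of Theorem \ref{main theorem}}

Given a design of dimension $r$, put $\eps=\sqrt{2/r}$ and define kernels
\[x=\sqrt{2r}\,c,\qquad\sigma=1-2x,\qquad h=1_{\{\sigma<0\}},\qquad s=\tfrac13(x+1-3h)^2.\]
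The kernel $s$ measures how far $x$ is from taking only the values $-1$ and $2$. By (\ref{design identities}), $x$ has operator norm $\eps$, and
\begin{equation}\label{x identities}
\overline x=0,\qquad\overline{x^2}=2,\qquad\overline\sigma=1,\qquad\overline{\sigma^2}=9,\qquad\EE_wx_{uw}x_{vw}=\eps x_{uv}.
\end{equation}
Since $s=\frac13(1+x)^2+h\sigma$, we also have
\begin{equation}\label{slack}
\overline{h\sigma}=\overline s-1,\qquad\overline{(1+h)\sigma}=\overline s,\qquad 0\le\overline s\le1.
\end{equation}
Theorem \ref{main theorem} rests on the following statement.

\begin{lemma}\label{main lemma}
If $r$ is sufficiently large, then $\EE[d\sigma]\ge0$ for every pseudometric $d$ on every design of dimension $r$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main theorem} assuming Lemma \ref{main lemma}]
The lemma says that $\EE[dc]\le\EE d/\sqrt{8r}$. Together with Lemma \ref{reduction}, this gives the lower bound on $\partial_k$.

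For optimality, take a projective plane of prime order $q$. Let the vertices of a graph $H$ be the pairs $(L,f)$, where $L$ is a line and $f\colon L\to\ZZ_3$ is any function. Join $(L,f)$ to $(L',f')$ if $L\ne L'$ and $f,f'$ agree at the point $L\cap L'$. Then $H$ has $n=(q^2+q+1)3^{q+1}$ vertices and is regular of degree $(q^2+q)3^q<n/3$. Its complement $G$ therefore has diameter $2$, and $\cD(G)=J-I+A_H$, where $J$ is the all-ones matrix and $A_H$ is the adjacency matrix of $H$.

For a point $P$ and a function $\phi\colon\ZZ_3\to\RR$ with sum zero, let $y(L,f)=\phi(f(P))$ if $P\in L$, and $y(L,f)=0$ otherwise. In $(A_Hy)(L,f)$, a line $L'\ne L$ contributes $3^q\phi(f(P))$ if $L\cap L'=\{P\}$, and contributes $0$ otherwise. So $A_Hy=q3^qy$. Moreover $Jy=0$, and vectors coming from different points are orthogonal. Thus $\DL(G)$ has the eigenvalue
\[1-\frac{q3^q-1}{(4q^2+4q+3)3^q-1}=1-\frac1{4q+O(1)}\]
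with multiplicity at least $2(q^2+q+1)$. Given $k$, choose the least prime $q$ with $2(q^2+q+1)\ge k-1$. By the prime number theorem, $4q=(1+o(1))\sqrt{8(k-1)}$.
\end{proof}

If all distances between distinct points lie in $[1,2]$, then $d\sigma\ge(1+h)\sigma$ pointwise, and Lemma \ref{main lemma} follows from (\ref{slack}) for every $r$. This is a polynomial majorant argument of the kind used for adjacency matrices in \cite{STW}.

For general pseudometrics we proceed in three steps. We show that a counterexample may be taken to be bounded, that a bounded counterexample of large dimension is close to a multiple of $1+h$, and that no pseudometric close to $1+h$ is a counterexample.

\begin{lemma}\label{bounded}
If a design carries a pseudometric $d$ with $\EE[d\sigma]<0$, then it carries one that also satisfies $\EE d=1$ and $d\le72$.
\end{lemma}

\begin{lemma}\label{stability}
Consider a sequence of designs with $r\to\infty$, carrying pseudometrics with $\EE[d\sigma]<0$, $\EE d=1$ and $d\le72$. Then there is $\theta>0$ such that, along a subsequence, $\EE s\to0$ and $\EE|d-\theta(1+h)|\to0$.
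\end{lemma}

\begin{lemma}\label{exactness}
Consider a sequence of designs with $r\to\infty$ and $\EE s\to0$, carrying uniformly bounded pseudometrics with $\EE|d-(1+h)|\to0$. Then $\EE[d\sigma]\ge0$ for all but finitely many terms.
\end{lemma}

If Lemma \ref{main lemma} failed for arbitrarily large $r$, then Lemmas \ref{bounded} and \ref{stability} would give a sequence for which $d/\theta$ contradicts Lemma \ref{exactness}. So it remains to prove these three lemmas.

\begin{proof}[Proof of Lemma \ref{bounded}]
Among the pseudometrics with $\EE[d\sigma]<0$, take one for which the equivalence relation $d_{uv}=0$ has the fewest classes. Scale it so that $\EE d=1$. Choose a point $o$ such that $\rho(u)=d(o,u)$ has mean at most $1$, and let $F=\{\rho>36\}$. It suffices to show that $F$ is empty.

Let $d'$ be the pseudometric obtained by moving every point of $F$ to $o$, and put $f=\rho1_F$. Then
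\[d_{uv}-d'_{uv}=f(u)+f(v)-q_{uv},\]
where $q_{uv}=0$ if $u,v\notin F$, and otherwise $q_{uv}=\rho(u)+\rho(v)-d_{uv}$. By the triangle inequality, $0\le q_{uv}\le2\min(\rho(u),\rho(v))\le2\sqrt{\rho(u)\rho(v)}$. Cauchy--Schwarz and (\ref{x identities}) give
\[\EE|q\sigma|\le4\,\EE_u\Big[1_F(u)\sqrt{\rho(u)}\;\EE_v\big[\sqrt{\rho(v)}\,|\sigma_{uv}|\big]\Big]\le12\,\EE[1_F\sqrt\rho]\le2\,\EE f.\]
Hence $\EE[(d-d')\sigma]=2\EE f-\EE[q\sigma]\ge0$, and so $\EE[d'\sigma]<0$. If $F$ were nonempty, $d'$ would have fewer classes than $d$.
\end{proof}

\subsection{Stability: proof of Lemma \ref{stability}}

In the limit, each distance is replaced by an interval $[a,a+\ell]$ of possible values. This viewpoint also appears in work on the enumeration of metric spaces \cite{KMPS,MT}. The key estimate bounds the lengths of the intervals against any positive semidefinite kernel with nonnegative entries and unit row means.

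\begin{lemma}\label{intervals}
Let $a,\ell\ge0$ be symmetric kernels such that
\begin{equation}\label{interval triangle}
a_{uv}+\ell_{uv}\le a_{uw}+a_{vw}
\end{equation}
for almost all $u,v,w$, and put $e_{uv}=\ell_{uv}-\overline\ell(u)$. If $S\ge0$ is a symmetric positive semidefinite kernel with $\overline S=1$, then
\[\EE[S\ell]+\EE\ell+\tfrac12\EE e_+\le2\,\EE a.\]
\end{lemma}
\begin{proof}
Multiplying (\ref{interval triangle}) by $S_{uv}$ and averaging gives $\EE[S\ell]+\EE[Sa]\le2\EE a$. It therefore suffices to show that $\EE[Sa]\ge\EE\ell+\frac12\EE e_+$.

Adding the inequalities (\ref{interval triangle}) for the sides $uw$ and $vw$ of a triangle gives
\begin{equation}\label{two widths}
\ell_{uw}+\ell_{vw}\le2a_{uv}.
\end{equation}
So the function $w\mapsto e_{uw}+e_{vw}$, which has mean zero, is almost everywhere at most $2a_{uv}-\overline\ell(u)-\overline\ell(v)$. A function with mean zero that is bounded above by $M$ has $L^1$ norm at most $2M$. Therefore
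\begin{equation}\label{a lower}
2a_{uv}\ge\overline\ell(u)+\overline\ell(v)+\tfrac12\EE_w|e_{uw}+e_{vw}|.
\end{equation}

Next, every bounded function $\phi$ satisfies
\begin{equation}\label{psd trick}
\EE\big[S_{uv}|\phi(u)+\phi(v)|\big]\ge\EE|\phi|.
\end{equation}
Indeed, if $\phi$ takes values in $\{0,\pm1\}$, then the left side is at least
\[\tfrac12\EE\big[S_{uv}(\phi(u)+\phi(v))^2\big]=\EE\phi^2+\EE[S_{uv}\phi(u)\phi(v)]\ge\EE|\phi|.\]
In general, apply this to $\phi_\tau=\operatorname{sgn}(\phi)1_{\{|\phi|>\tau\}}$ and integrate over $\tau>0$, using the identity $|\phi(u)+\phi(v)|=\int_0^\infty|\phi_\tau(u)+\phi_\tau(v)|\,d\tau$.

Now multiply (\ref{a lower}) by $S_{uv}$, average, and apply (\ref{psd trick}) to $\phi(u)=e_{uw}$ for each $w$. This gives $2\EE[Sa]\ge2\EE\ell+\frac12\EE|e|=2\EE\ell+\EE e_+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stability}]
Replace each point $u$ of each design by an interval of length $\nu(u)$, so that all kernels live on $[0,1]$. Apply Theorem \ref{compactness} to the pseudometrics, relabeling the other kernels in the same way. Let $a_{uv}$ and $a_{uv}+\ell_{uv}$ be the least and greatest points in the support of $P_{uv}$. Let $m_{uv}$ and $V_{uv}$ be its mean and variance, and put $p=m-a$. These kernels are fixed, while $d,x,\sigma,h,s$ vary along the sequence. We have $\EE m=1$. Integrating $(\tau-a)(a+\ell-\tau)\ge0$ against $P_{uv}$ gives $V\le p(\ell-p)$.

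For positive rationals $\alpha,\alpha'$, the product
\[(d_{uv}-\alpha-\alpha')_+(\alpha-d_{uw})_+(\alpha'-d_{vw})_+\]
vanishes identically. By the counting lemma, the product of the three limit kernels vanishes almost everywhere. So the triples with $a_{uw}<\alpha$, $a_{vw}<\alpha'$ and $a_{uv}+\ell_{uv}>\alpha+\alpha'$ form a null set. This proves (\ref{interval triangle}).

\medskip\noindent\textit{Step 1: $\ell$ is constant.}
Let $\beta_{uv}=(3\ell_{uv}+\overline\ell(u))/12$, and fix $\delta>0$. As $\EE x^2=2$ and $\eps\to0$, the kernels $x$ tend to $0$ weakly. Thus
\begin{align}
1<2\EE[dx]&=2\EE[(d-m)x]+o(1)\notag\\
&\le\EE[(\beta+\delta)x^2]+\EE\frac{(d-m)^2}{\beta+\delta}+o(1)
=\EE[\beta x^2]+2\delta+\EE\frac V{\beta+\delta}+o(1).\label{amgm}
\end{align}
The last equality uses the weak convergence of $d$ and $d^2$. The kernel $S=x^2/2$ is positive semidefinite by the Schur product theorem, and $\overline S=1$. So Lemma \ref{intervals} gives
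\begin{equation}\label{first term}
\EE[\beta x^2]=\tfrac12\EE[S\ell]+\tfrac16\EE\ell\le\EE a-\tfrac13\EE\ell-\tfrac14\EE e_+.
\end{equation}

We claim that, almost everywhere,
\begin{equation}\label{second term}
\frac V{\beta+\delta}\le p+\frac13\ell+\frac{11}{48}e_+.
\end{equation}
Write $L=\overline\ell(u)$. If $L=0$, then $V_u=0$ almost everywhere and there is nothing to prove. Otherwise,
\[\frac V{\beta+\delta}-p\le\frac{p(\ell-\beta-p)}\beta\le\frac{(\ell-\beta)_+^2}{4\beta}=\frac{(9\ell-L)_+^2}{48(3\ell+L)}.\]
For fixed $L$, the last expression is a convex function of $\ell\ge0$. It equals $\ell/3$ at $\ell=0$ and at $\ell=L$, and its slope tends to $\frac9{16}=\frac13+\frac{11}{48}$ as $\ell\to\infty$. It is therefore at most $\frac13\ell+\frac{11}{48}(\ell-L)_+$, which proves (\ref{second term}).

Substitute (\ref{first term}) and (\ref{second term}) into (\ref{amgm}), and recall that $\EE a+\EE p=1$. In the limit we obtain $\frac1{48}\EE e_+\le2\delta$ for every $\delta>0$. Since $\EE e=0$, this forces $e=0$. As $\ell$ is symmetric, it equals a constant $\theta$ almost everywhere. By (\ref{two widths}), $a\ge\theta$.

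\medskip\noindent\textit{Step 2: the structure of $d$.}
Approximate $a$ uniformly by simple functions, and use the weak convergence of $(\alpha-d)_+$ and $(d-\alpha)_+$ for constants $\alpha$. This shows that $\EE(a-d)_+\to0$ and $\EE(d-a-\theta)_+\to0$. Since $d$ is bounded, there are $[0,1]$-valued kernels $y$ with $\|d-a-\theta y\|_2\to0$. By the definition of $h$, we have $(y-h)\sigma=|y-h||\sigma|$. Using (\ref{slack}) and the weak convergence $\sigma\to1$, we get
\[0>\EE[d\sigma]=(\EE a-\theta)+\theta\,\EE s+\theta\,\EE\big[|y-h||\sigma|\big]+o(1).\]
The first three terms on the right are nonnegative, so each tends to $0$. In particular $a=\theta$ almost everywhere, and $\theta>0$ because $1=\EE m\le2\theta$. Hence $\EE s\to0$. Finally, $|\sigma-3(1-2h)|=2\sqrt{3s}$, so $|\sigma|\to3$ in $L^2$, and it follows that $\EE|y-h|\to0$.
\end{proof}

\subsection{Removing the error term: proof of Lemma \ref{exactness}}

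Put $d^0=1+h$. We compare $d$ with a multiple of $d^0$. On most pairs, the contribution of the difference is close to an average of triangle inequalities. The remaining pairs are paid for by that average and by the slack $\EE s$ in (\ref{slack}).

\begin{proof}[Proof of Lemma \ref{exactness}]
All asymptotic notation refers to the given sequence and is uniform in the points involved. Define $\gamma>0$ and $\eta$ by
\[\gamma^4=\eps+\sqrt{\EE s}+\EE|d-d^0|,\qquad\eta=\gamma^{1/4}.\]
Both tend to $0$.

\medskip\noindent\textit{Step 1: a bound for every row.}
We claim that every point $u$ satisfies
\begin{equation}\label{row bound}
\EE_v[(d_{uv}-d^0_{uv})\sigma_{uv}]\ge-O(\sqrt\gamma).
\end{equation}
The cut norm of $h-\frac13$ is at most $(\eps+\sqrt{3\EE s})/3\le\gamma^4$, and the pairs with $|d-d^0|>\gamma$ have measure at most $\gamma^3$. So if $\nu(U),\nu(U')\ge\gamma$, then $U\times U'$ contains a pair with $d\le1+\gamma$ and a pair with $d\ge2-\gamma$.

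Let $m_0$ be least such that $U=\{d_u\le m_0\}$ has measure at least $\gamma$. Let $m_1$ be greatest such that $U'=\{d_u\ge m_1\}$ has measure at least $\gamma$. A distant pair in $U\times U$ shows that $2m_0\ge2-\gamma$, and a close pair in $U\times U'$ shows that $m_1\le m_0+1+\gamma$. Hence $d_u$ lies in $[m_0,m_0+1+\gamma]$ outside a set of measure at most $2\gamma$. By Cauchy--Schwarz on that set, and by (\ref{slack}),
\[\EE_v[d_{uv}\sigma_{uv}]\ge m_0+(1+\gamma)(\overline s(u)-1)-O(\sqrt\gamma)\ge\overline s(u)-O(\sqrt\gamma).\]
This is (\ref{row bound}).

\medskip\noindent\textit{Step 2: regular pairs.}
Call $u$ \emph{good} if $\overline s(u)\le\eta$, and let $B$ be the set of remaining points. Then $\nu(B)\le\EE s/\eta\le\gamma$. Call a pair $(u,v)$ \emph{regular} if $u$ and $v$ are good and $s_{uv}\le\sqrt\eta$. Let $R$ be the indicator of the regular pairs, and put $H=hR$ and $N=(1-h)R$. Then $H-\frac13$ and $N-\frac23$ tend to $0$ in cut norm. On regular pairs, $x$ is bounded and $\sigma=3(N-H)+o(1)$.

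A good point $u$ has $1-\overline R(u)\le\sqrt\eta+\nu(B)=o(1)$. Therefore $H_u$ and $N_u$ are within $o(1)$ in $L^2$ of $(1+x_u)/3$ and $(2-x_u)/3$, respectively. By (\ref{x identities}), for all good $u,v$ we have $\overline H(u)=\frac13+o(1)$, $\overline N(u)=\frac23+o(1)$ and
\begin{equation}\label{codegrees}
\EE_wN_{uw}N_{vw}=\frac{4+\eps x_{uv}}9+o(1),\qquad\EE_wH_{uw}N_{vw}=\frac{2-\eps x_{uv}}9+o(1).
\end{equation}

Write $\|K\|_R=\EE[R|K|]$. Choose a real number $\theta$ minimizing $\|d-\theta d^0\|_R$, and set $\xi=d-\theta d^0$. Comparison with the choice $1$ shows that $\theta=1+O(\gamma)$. By (\ref{slack}),
\begin{equation}\label{decomposition}
\EE[d\sigma]=\theta\,\EE s+\EE[\xi\sigma].
\end{equation}
Call a triple $(u,v;w)$ \emph{tight} if $H_{uv}=N_{uw}=N_{vw}=1$. On a tight triple we have
\[\Delta(u,v;w):=d_{uw}+d_{vw}-d_{uv}=\xi_{uw}+\xi_{vw}-\xi_{uv}\ge0.\]
Put $\Gamma=\EE[H_{uv}N_{uw}N_{vw}\Delta(u,v;w)]\ge0$.

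\medskip\noindent\textit{Step 3: $\|\xi\|_R=O(\Gamma)$.}
Regard $H$ and $N$ as two colors on pairs. Suppose that $u,v,v'$ form a triangle of color $H$, and that $w$ and $w'$ are joined to all three in color $N$. Let $\phi=d_w-d_{w'}$. Then $\phi(u)+\phi(v)=\Delta(u,v;w)-\Delta(u,v;w')$, and similarly for the other two sides of the triangle. Solving for $\phi(u)$ shows that $2|d_{uw}-d_{uw'}|$ is at most the sum of $\Delta$ over six tight triples.

Now let $F$ be the following colored graph. Start with a path $p_0p_1\dots p_5$ of color $N$. For each $1\le i\le4$, add two new vertices that form a triangle of color $H$ with $p_i$ and are joined in color $N$ to $p_{i-1}$ and $p_{i+1}$. By the previous paragraph, in every homomorphic copy of $F$ the quantity $2|d(p_0,p_1)-d(p_4,p_5)|$ is at most the sum of $\Delta$ over $24$ tight triples.

Fix any two pairs $(p_0,p_1)$ and $(p_4,p_5)$ of color $N$. The graph $F$ has no other edges among these four vertices. Each of its other ten vertices is joined to at most two of the four, and if to two, then to the ends of one of the fixed pairs in different colors. By Step 2, these edges confine it to a set of measure at least $1/5$. Apply the counting lemma to the edges among the ten vertices. It shows that ten independent random points complete a copy of $F$ with probability at least an absolute constant $\alpha>0$. Averaging over all copies gives
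\[\alpha\,\EE\big[N_{p_0p_1}N_{p_4p_5}|d(p_0,p_1)-d(p_4,p_5)|\big]\le12\Gamma.\]
So some value $\theta'=d(p_4,p_5)$ satisfies $\EE[N|d-\theta'|]=O(\Gamma)$. On a tight triple,
\[|d_{uv}-2\theta'|\le\Delta(u,v;w)+|d_{uw}-\theta'|+|d_{vw}-\theta'|.\]
Averaging this and using (\ref{codegrees}) gives $\EE[H|d-2\theta'|]=O(\Gamma)$. Thus $\|\xi\|_R\le\|d-\theta'd^0\|_R=O(\Gamma)$.

\medskip\noindent\textit{Step 4: estimating $\EE[\xi\sigma]$.}
We split the pairs into three classes.

First consider the regular pairs. Expanding $\Gamma$ and using (\ref{codegrees}) gives $\Gamma=\frac49\EE[(N-H)\xi]+o(\|\xi\|_R)$. So the regular pairs contribute
\[3\,\EE[(N-H)\xi]+o(\|\xi\|_R)=\tfrac{27}4\Gamma+o(\|\xi\|_R).\]

Next let $u,v$ be good points with $R_{uv}=0$, and write $D(u)=\EE_w[R_{uw}|\xi_{uw}|]$. If $\sigma_{uv}<0$, then $x_{uv}>0$, so by (\ref{codegrees}) the points $w$ with $N_{uw}=N_{vw}=1$ have measure at least $1/5$. For each of them the triangle inequality gives $\xi_{uv}\le\xi_{uw}+\xi_{vw}$. If $\sigma_{uv}\ge0$, then $x_{uv}\le1/2$, so the points $w$ with $H_{uw}=N_{vw}=1$ have measure at least $1/5$. For each of them, $\xi_{uv}\ge\xi_{uw}-\xi_{vw}$. In both cases, averaging over $w$ gives
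\[\xi_{uv}\sigma_{uv}\ge-5|\sigma_{uv}|(D(u)+D(v)).\]
For good $u$, Cauchy--Schwarz gives $\EE_v[(1-R_{uv})|\sigma_{uv}|]=o(1)$. So this class contributes at least $-o(\|\xi\|_R)$.

Last, consider the pairs that meet $B$. Since $\theta=1+O(\gamma)$, the bound (\ref{row bound}) also holds with $\xi$ in place of $d-d^0$. By symmetry and Cauchy--Schwarz, these pairs contribute
\[2\,\EE[1_B(u)\xi_{uv}\sigma_{uv}]-\EE[1_{B\times B}\xi\sigma]\ge-O\Big(\nu(B)\big(\sqrt\gamma+\sqrt{\nu(B)}\big)\Big)\ge-O(\eta\,\EE s).\]

Adding the three contributions, and using (\ref{decomposition}) and Step 3, we conclude that
\[\EE[d\sigma]\ge(1-o(1))\,\EE s+\big(\tfrac{27}4-o(1)\big)\Gamma,\]
which is eventually nonnegative.
\end{proof}

This completes the proofs of Lemma \ref{main lemma} and Theorem \ref{main theorem}.

\section{Vertex-transitive graphs}\label{transitive section}

Theorem \ref{transitive theorem} follows from an exact inequality for regular polygons.

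\begin{lemma}\label{polygon}
Let $(X,d)$ be a finite metric space with the uniform measure, let $N\ge2$, and let $\pi\colon X\to\ZZ_N$ have fibers of equal size. Write $c_j$ for the cosine of $j/N$ of a full turn. Then
\[\EE[d_{uv}\,c_{\pi(u)-\pi(v)}]\le\lambda_N\,\EE d.\]
Moreover, every $j$ with $c_j>\lambda_N$ is a difference of two elements of $\{i\in\ZZ_N:c_i\le\lambda_N\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{transitive theorem} assuming Lemma \ref{polygon}]
For (ii), a character $\chi$ is an eigenvector of $\DL$ with eigenvalue $1-\EE[d_{uv}\operatorname{Re}\chi(u-v)]/\EE d$. A character of order $N$ takes each $N$th root of unity equally often, so the lemma gives the bound.

For optimality, let $J=\{j:c_j>\lambda_N\}$ and $M=N^{m-1}$. Take the Cayley graph on $\ZZ_N^m$ generated by all elements whose first coordinate lies outside $J$. By the last part of the lemma, every other nonzero element is at distance $2$ from $0$. The standard character of the first coordinate thus has eigenvalue
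\[1-\frac{M\sum_{j\in J}c_j-2}{M(N+|J|)-2}.\]
By (\ref{lambda N}), this tends to $1-\lambda_N$ as $m\to\infty$.

For (i), note first that $\lambda_N\le1/4$ when $N\ge3$. Indeed, $(c-\frac14)_+\le\frac13(c+\frac12)^2$ for all real $c$, and the right side has mean $\frac14$ over the values $c_j$.

Suppose that $\partial_2<3/4$. By Theorem \ref{explicit theorem} with $k=4$, the eigenspace of $\partial_2$ has dimension $r\le2$. (For $n=3$ this is automatic.) An orthonormal basis of the eigenspace defines a map $y\colon V(G)\to\RR^r$. Since the transmission is constant, $\sum_uy(u)=0$. The automorphisms of $G$ act on the image of $y$ transitively and by orthogonal maps. Hence $|y(u)|$ is constant and the fibers of $y$ have equal size. The number $N$ of points in the image therefore divides $n$, so $N$ is odd and $N\ge3$. This rules out $r=1$.

For $r=2$, the automorphisms acting by rotations form a subgroup of index at most $2$. They split the image into at most two orbits of equal size, and hence into one orbit, as $N$ is odd. So the image is a regular $N$-gon, and Lemma \ref{polygon} gives
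\[1-\partial_2=\frac{\EE[d_{uv}\langle y(u),y(v)\rangle]}{|y|^2\,\EE d}\le\lambda_N\le\frac14,\]
a contradiction. The graphs $K_{m,m,m}$ with $m$ odd show that $3/4$ is optimal.
\end{proof}

To prove Lemma \ref{polygon} we use a known case of the joint mixability of discrete uniform distributions; see \cite[Section 2]{KL}. We include a short proof.

\begin{lemma}\label{mixability}
Let $b\ge0$ be an integer, and let $I$ be a finite set of at least $b+1$ consecutive integers. There are random variables $i,j$, each uniform on $I$, such that $i-j$ is uniform on $\{-b,\dots,b\}$.
\end{lemma}
\begin{proof}
Let $V$ and $W$ be the irreducible representations of $SU(2)$ of dimensions $|I|$ and $2b+1$. By the Clebsch--Gordan rule, $V\otimes V\otimes W$ contains an invariant unit vector. In orthonormal weight bases, the squared moduli of its coordinates define a probability distribution on triples $(m_1,m_2,m_3)$ with sum zero. Here $m_1,m_2\in I-\mu$, where $\mu$ is the midpoint of $I$, and $m_3\in\{-b,\dots,b\}$. Each marginal is the diagonal of a partial trace of the projection onto this vector. These partial traces are scalar by Schur's lemma, so the marginals are uniform. Take $i=\mu+m_1$ and $j=\mu-m_2$.
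\end{proof}

\begin{proof}[Proof of Lemma \ref{polygon}]
Let $F(j)$ be the mean of $d_{uv}$ over the pairs with $\pi(u)-\pi(v)=j$. Averaging the triangle inequality gives $F(i-j)\le F(i)+F(j)$. With $\lambda=\lambda_N$, we must show that
\begin{equation}\label{polygon goal}
\sum_j(c_j-\lambda)_+F(j)\le\sum_j(\lambda-c_j)_+F(j).
\end{equation}
Let $J_\tau=\{j:c_j>\tau\}$ and $I_\tau=\{j:-c_j>\tau\}$, and put
\[\Phi(\tau)=\sum_j(c_j-\tau)_+=\int_\tau^1|J_\rho|\,d\rho,\qquad\Psi(\tau)=\sum_j(-c_j-\tau)_+=\int_\tau^1|I_\rho|\,d\rho.\]
Both functions are strictly decreasing where they are positive. By (\ref{lambda N}), $\Phi(\lambda)=N\lambda$ and $\Psi(-\lambda)=2N\lambda$. For $0<y<N\lambda$, define $\tau>\lambda$ and $\tau'>-\lambda$ by $\Phi(\tau)=y$ and $\Psi(\tau')=2y$. After a change of variables, (\ref{polygon goal}) becomes
\[\int_0^{N\lambda}\avg_{J_\tau}F\,dy\le\int_0^{N\lambda}2\avg_{I_{\tau'}}F\,dy.\]
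Here $J_\tau=\{-b,\dots,b\}$ for some $b\ge0$, and $I_{\tau'}$ is a nonempty set of consecutive residues. By Lemma \ref{mixability}, it suffices to prove that $|I_{\tau'}|\ge b+1$. This also gives the last assertion of the lemma, by taking $\tau$ close to $\lambda$.

We have $\Psi\le2\Phi$. For even $N$ the two functions $\Psi$ and $\Phi$ are equal. For odd $N$ and $0\le j<N$, write $-c_j=c_{j-N/2}$. Rounding $j-N/2$ toward zero does not decrease the cosine, and it produces each residue at most twice.

It follows that $\Psi(\tau')=2\Phi(\tau)\ge\Psi(\tau)$, so $\tau'\le\tau$. The sets $I_\tau$ and $J_\tau$ are cut out of the polygon by open arcs of equal length, so their sizes differ by at most $1$. Thus $|I_{\tau'}|\ge|I_\tau|\ge2b$. Since $I_{\tau'}$ is nonempty, $|I_{\tau'}|\ge b+1$.
\end{proof}

\section{Concluding Remarks}

Conjecture \ref{all k} remains open for the finitely many values $3\le k<k_0$. The pointwise argument given after the proof of Theorem \ref{main theorem} establishes it, for every $k$, for graphs of diameter at most $2$. For $k=3$, the optimal constant lies between $0.718$ and $3/4$. By Lemma \ref{reduction}, it equals $3/4$ if $\EE[d(1-4c)]\ge0$ for every metric on every design of dimension $2$. Lemma \ref{polygon} proves this inequality for regular polygons.

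Our results also address a question from \cite{BJST}, which asks for families of graphs with $\partial_2\to1$. The family suggested there consists of the Cayley graphs on abelian groups of order coprime to $\ell!$, with $\ell\to\infty$. By Theorem \ref{transitive theorem}(ii), the infimum of $\partial_2$ over these graphs is
\[1-\sup\{\lambda_N:N\ge2,\ \gcd(N,\ell!)=1\}.\]
The left side of (\ref{lambda N}) is a Riemann sum, so $\lambda_N\to\cos\alpha\approx0.2172$, where $\alpha\in(0,\pi/2)$ solves $\tan\alpha=\pi+\alpha$. The infimum therefore tends to $0.7827\ldots$ and not to $1$.

Quasirandom groups do give such a family. Suppose that every nontrivial irreducible real representation of a finite group has dimension at least $m$. In any connected Cayley graph on the group, the eigenspace of $\partial_2$ is a representation with no nonzero invariant vector. Hence $\partial_2=\partial_{m+1}>1-(2-\sqrt2)/\sqrt m$ by Theorem \ref{explicit theorem}, whatever the generating set.

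\end{document}
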